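\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Open sets of periodic points in outer length billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the Ivrii conjecture for outer length billiards. For every even $n\ge 6$, there is a $C^\infty$ table of positive curvature with an open set of points of period $n$; among even periods, this range is optimal. The counterexamples are dense among convex tables, and the periodic points may fill any proportion less than one of a disc containing the table. In the positive direction, we prove the conjecture for the orbits of period $2m+1$ and winding number $m$.
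\end{abstract}

\maketitle

\section{Introduction}\label{sect:int}

This paper is about the size of the set of periodic points of the outer length billiard, a system introduced in \cite{AT} and studied in \cite{ACT,BBF,BT,Ed}. The table is an oval, by which we mean a closed convex $C^\infty$ curve of positive curvature. The map acts on its exterior, and the periodic orbits are the circumscribed polygons of critical perimeter. The definition is recalled in Section \ref{sect:map}. The word ``period'' always means the least period.

Ivrii \cite{Iv} conjectured that the periodic points of a smooth Birkhoff billiard form a null set. In the plane this is known for periods $3$ and $4$ \cite{Ry,Vo,GK}; see \cite{GT,Sh,Tu,TZ} for partial results on outer and symplectic billiards. Open sets of periodic points do occur on the sphere \cite{BKNZ}, in projective billiards \cite{Fi,Go}, and in outer billiards about tables with corners \cite{GT}. Bialy and Tabachnikov \cite{BT} stated the conjecture for outer length billiards, and they proved that the sets of $3$-periodic and of $4$-periodic points have empty interior. To our knowledge, no other period has been treated.

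We show that the conjecture for outer length billiards is false, even in its weak, empty interior, form. The reason is a local fact: if two arcs of the table lie on externally tangent circles then, in suitable coordinates, the billiard map from one arc to the other is a rotation of the plane through a right angle. The simplest counterexample is made of arcs of six equal coins placed around a seventh one.

In Section \ref{sect:chain} we prove that every even period $n\ge 6$, and every rational rotation number in $(0,1/2)$, is realized by an open set of periodic points of some oval (Theorem \ref{thm:even}). Since period $4$ is impossible, this settles the question for all even periods. We also show that every convex body is a limit of counterexamples (Theorem \ref{thm:dense}).

Section \ref{sect:five} shows how large the set of periodic points can be. We exhibit a table, the convex hull of five discs, for which almost every point outside a compact set is periodic (Theorem \ref{thm:five}). Smoothing it gives, for every $\eps>0$, an oval whose periodic points occupy at least $1-\eps$ of the area of a disc containing it (Theorem \ref{thm:most}). The proof adapts the necklace argument from the theory of polygonal outer billiards \cite{GS,Ko,VS}.

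Section \ref{sect:true} contains positive results. The orbits of period $2m+1$ and winding number $m$ form a null set for every oval and every $m$ (Theorem \ref{thm:star}). This extends the $3$-periodic theorem of \cite{BT}, and it is a counterpart of a theorem of Sharipova \cite{Sh} on outer billiards. We also show that circular arcs never produce a set of positive measure with an odd period.

For general ovals, the other orbits of odd period remain open. In particular, we do not settle the case of convex pentagons, so the least period for which the conjecture fails is either $5$ or $6$. We make no claim about Birkhoff billiards.

\section{The billiard map, a gluing lemma}\label{sect:map}

We identify the plane with $\C$ and write $\la z,w\ra=\operatorname{Re}(z\bar w)$. Let $p$ be the support function of the oval $\g$, and let $\rho=p+p''$ be its radius of curvature. Denote by $L(\alpha)$ the tangent line with the outer normal $e^{i\alpha}$, and by $\g(\alpha)$ its point of contact. Then $\g'(\alpha)=i\rho(\alpha)e^{i\alpha}$.

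An exterior point is the intersection of two lines $L(\alpha_0)$ and $L(\alpha_1)$ with $\omega=\alpha_1-\alpha_0\in(0,\pi)$. Let $l_0,l_1$ be its distances to $\g(\alpha_0),\g(\alpha_1)$. Set
\begin{equation}\label{eq:R}
\begin{aligned}
R^+(\alpha_0,\alpha_1)&=l_0\tan\frac\omega2=\frac{p(\alpha_1)-\la\g(\alpha_0),e^{i\alpha_1}\ra}{2\cos^2(\omega/2)},\\
R^-(\alpha_0,\alpha_1)&=l_1\tan\frac\omega2=\frac{p(\alpha_0)-\la\g(\alpha_1),e^{i\alpha_0}\ra}{2\cos^2(\omega/2)}.
\end{aligned}
\end{equation}
These are the radii of the auxiliary circles, which touch $\g$ from outside at one of the two points and are tangent to the other line. The outer length billiard map $T:(\alpha_0,\alpha_1)\mapsto(\alpha_1,\alpha_2)$ is defined by the condition that the two auxiliary circles at $\g(\alpha_1)$ coincide. Thus an orbit is a sequence of real numbers $\alpha_j$ such that $\omega_j=\alpha_{j+1}-\alpha_j\in(0,\pi)$ and
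\begin{equation}\label{eq:law}
R^-(\alpha_{j-1},\alpha_j)=R^+(\alpha_j,\alpha_{j+1})=:R_j .
\end{equation}
This condition involves only the tangent lines and their points of contact. Hence an orbit survives every change of the table that keeps these data.

We need the derivatives of (\ref{eq:R}), computed in \cite[Section 2]{BT}. With $t=\tan(\omega/2)$ and $b=(R^++R^-)/\sin\omega$, one has
\[
dR^+=-t\,(R^++\rho(\alpha_0))\,d\alpha_0+b\,d\alpha_1,\qquad
dR^-=-b\,d\alpha_0+t\,(R^-+\rho(\alpha_1))\,d\alpha_1 .
\]
So $R^+$ increases from $0$ to $\infty$ as $\omega$ goes from $0$ to $\pi$, and $(\alpha_0,R_0)$ are coordinates in the exterior of $\g$. The invariant area form $dR\wedge d\alpha$ has the same null sets as the Euclidean area. An infinitesimal variation $z_j=\delta\alpha_j$ of an orbit solves the Jacobi equation
\begin{equation}\label{eq:jac}
(t_{j-1}+t_j)(R_j+\rho(\alpha_j))\,z_j=b_{j-1}z_{j-1}+b_jz_{j+1},
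\end{equation}
where $t_j=\tan(\omega_j/2)$ and $b_j=(R_j+R_{j+1})/\sin\omega_j$.

An orbit of period $n$ satisfies $\alpha_{j+n}=\alpha_j+2\pi m$, where $0<2m<n$. We call $m$ the winding number, $m/n$ the rotation number, and $(n,m)$ the type of the orbit.

Our tables will be assembled from arcs by means of the next lemma.

\begin{lemma}\label{lm:glue}
Let $0<\beta-\alpha<\pi$, and let $v$ be a linear combination of $ie^{i\alpha}$ and $ie^{i\beta}$ with positive coefficients. There is a smooth positive function $\rho$ on $[\alpha,\beta]$, equal to prescribed positive constants near the two ends, such that $\int_\alpha^\beta i\rho(\theta)e^{i\theta}d\theta=v$.
\end{lemma}

\begin{proof}
Choose a positive function $\rho_0$ with the prescribed values near the ends and with so small an integral that $v_0=v-\int i\rho_0e^{i\theta}d\theta$ still lies in the open cone spanned by $ie^{i\alpha}$ and $ie^{i\beta}$. Let $\chi_1,\chi_2\ge0$ be bump functions supported in $(\alpha,\beta)$, close to $\alpha$ and to $\beta$ respectively. Then $v_0$ is a positive combination of the two vectors $\int i\chi_ke^{i\theta}d\theta$. Add the same combination of $\chi_1$ and $\chi_2$ to $\rho_0$.
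\end{proof}

Applying the lemma at each vertex of a polygon, we obtain

\begin{corollary}\label{cor:glue}
Given a convex polygon, an interior point on each side, and a number $r_j>0$ for each side, there is an inscribed oval that touches the sides at the given points and coincides near the $j$th point with a circle of radius $r_j$.
\end{corollary}

\section{Chains of tangent circles}\label{sect:chain}

In this section we construct the counterexamples. Everything rests on the following computation.

Consider an exterior point $(\alpha_0,\alpha_1)$, with the auxiliary radii $R_0=R^+$ and $R_1=R^-$. For $j=0,1$, take a circle of radius $r_j>0$ tangent to $L(\alpha_j)$ at $\g(\alpha_j)$ on the side of the table. Its center is $c_j=\g(\alpha_j)-r_je^{i\alpha_j}$. Put
\begin{equation}\label{eq:psi}
J_j=R_j+r_j,\qquad \psi_j=\sqrt{J_j}\,e^{i\alpha_j/2}.
\end{equation}
In words, $\psi_j$ is a square root of the vector from $c_j$ to the center of the auxiliary circle.

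\begin{lemma}\label{lm:key}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the circles are externally tangent, that is, $|c_1-c_0|=r_0+r_1$;
\item[(b)] $R_0+R_1=2\sqrt{J_0J_1}\,\sin(\omega/2)$;
\item[(c)] $(\psi_0+i\psi_1)^2=c_1-c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\sin(\omega/2)$, $d=(R_0+R_1)/s$, and $\mu=(\alpha_0+\alpha_1)/2$. By (\ref{eq:R}),
\[
\g(\alpha_1)-\g(\alpha_0)=i\cot\frac\omega2\,\big(R_0e^{i\alpha_0}+R_1e^{i\alpha_1}\big).
\]
Since $r_j=J_j-R_j$ and $i\cot(\omega/2)\mp1=ie^{\pm i\omega/2}/s$, this gives
\[
c_1-c_0=J_0e^{i\alpha_0}-J_1e^{i\alpha_1}+id\,e^{i\mu}.
\]
On the other hand,
\[
(\psi_0+i\psi_1)^2=J_0e^{i\alpha_0}-J_1e^{i\alpha_1}+2i\sqrt{J_0J_1}\,e^{i\mu}.
\]
Hence (b) and (c) are equivalent. Next,
\[
e^{-i\mu}(c_1-c_0)=(J_0-J_1)\cos\frac\omega2+i\big(d-(J_0+J_1)s\big),\qquad r_0+r_1=J_0+J_1-ds.
\]
Therefore
\[
|c_1-c_0|^2-(r_0+r_1)^2=(d^2-4J_0J_1)\cos^2\frac\omega2,
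\]
and (a) is equivalent to (b).
\end{proof}

Call a periodic orbit a \emph{chain orbit} if, near each point $\g(\alpha_j)$, the table coincides with a circle $C_j$, and $C_j$ is externally tangent to $C_{j+1}$ for all $j$.

\begin{proposition}\label{prop:rot}
Near a point of a chain orbit of type $(N,k)$, the map $T^N$ is smoothly conjugate to the multiplication by $i^{N-2k}$ near $0\in\C$. Hence all other points of a small neighborhood are periodic, with period $qN$, where $q\in\{1,2,4\}$ is the order of $i^{N-2k}$.
\end{proposition}

\begin{proof}
A nearby orbit touches the same circles $C_0,\dots,C_N$. Define $\psi_j$ by (\ref{eq:psi}), using these circles. By (\ref{eq:law}), the same number $\psi_j$ serves for the two steps adjacent to the line $L(\alpha_j)$. By Lemma \ref{lm:key}, $\psi_j+i\psi_{j+1}$ is a square root of a constant, so it is constant by continuity. Thus
\[
\psi_{j+1}=i\psi_j+\mathrm{const}_j,\qquad\text{and}\qquad \psi_N=i^N\psi_0+\mathrm{const}.
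\]
The number $\psi_0$ is a local coordinate. In this coordinate, the image of our point under $T^N$ is $(-1)^k\psi_N$, because one has to subtract $2\pi k$ from $\alpha_N$. So $T^N$ is an affine map with the linear part $i^{N-2k}$, and it has a fixed point. Finally, the period of a point close to an orbit of period $N$ is a multiple of $N$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:even}
For every even $n\ge6$, there is an oval whose outer length billiard has a nonempty open set of points of period $n$. For every rational number in $(0,1/2)$, there is an oval with a nonempty open set of periodic points having this rotation number.
\end{theorem}

\begin{proof}
Let $N$ and $k$ be coprime, $0<2k<N$. The sequence $\alpha_j=2\pi kj/N$ is an orbit of type $(N,k)$ about the unit circle. Its lines bound a regular $N$-gon. Put
\[
s=\sin\frac{\pi k}N,\qquad r=\frac{s}{1+s}.
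\]
By Corollary \ref{cor:glue}, there is an oval that touches the same lines at the same points $e^{i\alpha_j}$ and coincides near these points with circles of radius $r$. The sequence $\alpha_j$ is an orbit about this oval as well. The centers of the circles are $c_j=(1-r)e^{i\alpha_j}$, and
\[
|c_{j+1}-c_j|=2(1-r)s=2r.
\]
So we have a chain orbit, and Proposition \ref{prop:rot} gives an open set of periodic points with the rotation number $k/N$.

Now let $k=1$. The period of these points is $N$ for $N=6,10,14,\dots$; it is $2N$ for $N=4,8,12,\dots$; and it is $4N$ for $N=3,5,7,\dots$. These three progressions exhaust the even numbers $n\ge6$.
\end{proof}

\begin{example}{\rm
For $N=6$ and $k=1$ one has $r=1/3$, and the circles are six coins around a seventh one, see Figure \ref{fig:six}. For every small $\zeta\in\C$, the formula
\[
\alpha_j=2\arg\Big(\sqrt{2/3}\;e^{i\pi j/6}+i^j\zeta\Big)
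\]
defines a convex $6$-periodic orbit.
}\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\foreach \a in {0,60,120,180,240,300}{
\begin{scope}[rotate=\a]
\draw[gray] (0.6667,0) circle (0.3333);
\draw[line width=1.8pt] (0.9757,-0.1249) arc (-22:22:0.3333);
\draw (1,-0.5774)--(1,0.5774);
\fill (1,0.5774) circle (0.02);
\end{scope}}
\end{tikzpicture}
\caption{For any oval containing the six bold arcs, all orbits close to the regular hexagon are $6$-periodic.}
\label{fig:six}
\end{figure}

The symmetry of these examples is not essential.

\begin{theorem}\label{thm:dense}
Every plane convex body is a limit, in the Hausdorff metric, of bodies bounded by ovals that have nonempty open sets of periodic points.
\end{theorem}

\begin{proof}
It suffices to approximate an oval whose radius of curvature $\rho$ is a positive trigonometric polynomial. Let $N$ be large and odd, and let $\alpha_j=2\pi j/N$. Since $\rho$ has no first harmonics, $\sum_j\rho(\alpha_j)e^{i\alpha_j}=0$. Hence there is a convex $N$-gon with the outer normals $e^{i\alpha_j}$ and the side lengths $2\rho(\alpha_j)\tan(\pi/N)$. Its vertices are Riemann sums for the integral of $\g'$. So, after a translation, these polygons converge to the given oval, and so do any ovals that touch their sides at the midpoints.

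For each such oval, the polygon is a periodic orbit: (\ref{eq:law}) holds with $R_j=\rho(\alpha_j)\tan^2(\pi/N)$. It remains to choose the radii $r_j$. Put $s=\sin(\pi/N)$ and
\[
a_j=\log\frac{R_j+R_{j+1}}{2s},\qquad \log J_j=\sum_{k=0}^{N-1}(-1)^ka_{j+k}.
\]
As $N$ is odd, $\log J_j+\log J_{j+1}=2a_j$, which is condition (b) of Lemma \ref{lm:key}. One has $|a_{j+1}-a_j|\le C/N$ with $C$ independent of $N$. Pairing consecutive terms of the sum, we get $\log J_j\ge a_j-C$. Therefore $J_j\ge e^{-C}R_j/(2s)>R_j$ for large $N$, and the numbers $r_j=J_j-R_j$ are positive.

Corollary \ref{cor:glue}, with these radii, provides an oval for which the polygon is a chain orbit. Now apply Proposition \ref{prop:rot}.
\end{proof}

\section{A table whose distant orbits are periodic}\label{sect:five}

The open sets obtained so far may be small. Our aim here is a table for which almost every distant orbit is a chain orbit.

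\begin{theorem}\label{thm:five}
There is a convex table with $C^1$ boundary, the convex hull of five discs, for which almost every point outside a compact set has a neighborhood consisting of periodic points.
\end{theorem}

The plan is as follows. A distant point sees two nearly opposite points of the table, and we arrange that opposite arcs always lie on tangent circles. By Lemma \ref{lm:key}, the dynamics then becomes a piecewise translation, and we make the translation vectors Gaussian integers. It remains to show that the orbits are bounded. As for outer billiards about quasi-rational polygons \cite{GS,Ko,VS}, they are trapped between necklaces of periodic domains.

We start with the numerical data. Define $\ell_k,P_k,N_k$ for all $k\in\Z$ by the table
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
\ell_k&16+72i&30+65i&48+48i&65+30i&72+16i\\
P_k/40&63+126i&102+108i&108+102i&126+63i&140\\
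N_k&35&24&5&24&35
\end{array}
\]
and the rules $\ell_{k+5}=-i\ell_k$, $P_{k+5}=-iP_k$, $N_{k+5}=N_k$. With $H=403200$, one checks that
\begin{equation}\label{eq:P}
P_k-P_{k-1}=-iN_k\ell_k,\qquad \la P_{k-1},\ell_k\ra=\la P_k,\ell_k\ra=H .
\end{equation}
The arguments of the $\ell_k$ decrease. So the $P_k$ are the vertices of a convex $20$-gon, listed clockwise, and the $\ell_k$ are the vertices of a convex $20$-gon $Z$, polar to it up to scale. One has $iZ=Z$. Let $\Sigma_k$ be the closed cone spanned by $P_{k-1}$ and $P_k$. The norm $\|x\|=\max_k\la x,\ell_k\ra$ equals $\la x,\ell_k\ra$ on $\Sigma_k$.

Next, define discs $E_k$, with $E_{k+10}=E_k$, by
\[
\begin{array}{c|ccccc}
k&1,2,3&4&5,6&7&8,9,10\\ \hline
\text{center }c(E_k)&2304i&3325+1596i&4928&3325-1596i&-2304i\\
\text{radius }r(E_k)&2304&2821&3136&2821&2304
\end{array}
\]
Again by direct substitution,
\begin{equation}\label{eq:E}
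c(E_k)-c(E_{k+5})=\ell_k^2,\qquad r(E_k)+r(E_{k+5})=|\ell_k|^2 .
\end{equation}
In particular, $E_k$ and $E_{k+5}$ are externally tangent.

When $k$ is replaced by $k+1$, exactly one disc of the pair $(E_k,E_{k+5})$ changes. Set $e_k=0$ if it is the first one, and $e_k=1$ if it is the second one. For $k=0,\dots,9$ the values of $e_k$ are $0,1,1,0,0,1,0,0,1,1$. Hence
\begin{equation}\label{eq:par}
e_k-e_{k-1}\equiv N_k \pmod 2 .
\end{equation}

Define a $2\pi$-periodic function $p$ as follows: if $e^{i\theta}\in\Sigma_k$, then $p(2\theta)$ is the value at $2\theta$ of the support function of $E_k$.

\begin{lemma}
The function $p$ is the support function of a convex body $K$ whose boundary is a $C^1$ curve made of five circular arcs and five segments.
\end{lemma}

\begin{proof}
If $e^{i\theta}$ is interior to $\Sigma_k$, then $ie^{i\theta}$ is interior to $\Sigma_{k-5}$, and (\ref{eq:E}) gives
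\[
p(2\theta)+p(2\theta+\pi)=|\ell_k|^2+\la\ell_k^2,e^{2i\theta}\ra=2\la\ell_k,e^{i\theta}\ra^2=2\|e^{i\theta}\|^2 .
\]
At the common ray of two cones, the right hand side is continuous and its derivative has a positive jump. One of the two summands on the left is smooth there, so the other one is continuous and inherits the jump. Thus $p$ is well defined and continuous, and $p+p''$ is a positive step function plus five positive atoms.
\end{proof}

Call the normal directions of the five segments \emph{exceptional}, and call an orbit \emph{regular} if it is defined for all $j\in\Z$ and avoids these directions. Formulas (\ref{eq:R}) and (\ref{eq:law}) define an injective map $T$, which is a local diffeomorphism away from finitely many curves. Therefore almost every exterior point has a regular orbit.

For a regular orbit, define $\psi_j$ by (\ref{eq:psi}), using the disc touched by $L(\alpha_j)$, and put
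\[
x_j=i^{-j}\psi_j .
\]
Then $2\arg x_j=\alpha_j-j\pi$. Hence, if $x_j\in\Sigma_k$, the line $L(\alpha_j)$ touches $E_k$ for even $j$, and $E_{k+5}$ for odd $j$. The point $x_j$ turns clockwise, through the angle $(\pi-\omega_j)/2$ at each step. By (\ref{eq:R}), $|x_j|$ is large if and only if $\omega_j$ is close to $\pi$, that is, the point of the orbit is far from $K$.

Fix a radius beyond which the turning angles are less than one tenth of the angle of every cone $\Sigma_k$, and call the points $x_j$ beyond this radius \emph{distant}. Two consecutive distant points lie in the interior of $\Sigma_k\cup\Sigma_{k+1}$ for some $k$.

\begin{lemma}\label{lm:step}
Let $x_j,x_{j+1}$ be distant points in the interior of $\Sigma_k\cup\Sigma_{k+1}$, and let $x$ be the one whose index is congruent to $e_k$ modulo $2$. Then $x$ does not lie on the common ray of the two cones, and
\[
x_{j+1}-x_j=\begin{cases}-i\ell_k&\text{if } x\in\Sigma_k,\\ -i\ell_{k+1}&\text{if } x\in\Sigma_{k+1}.\end{cases}
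\]
\end{lemma}

\begin{proof}
By the definition of $e_k$, the disc touched by the line corresponding to $x$ changes when $x$ crosses the common ray. So this ray corresponds to an exceptional direction, and $x$ is not on it. The disc touched by the other line is the same in both cones. Therefore, if $x\in\Sigma_m$ with $m\in\{k,k+1\}$, the line with the even index touches $E_m$, and the line with the odd index touches $E_{m+5}$.

These discs are tangent, and $\psi_j+i\psi_{j+1}=i^j(x_j-x_{j+1})$. By Lemma \ref{lm:key} and (\ref{eq:E}), $(x_{j+1}-x_j)^2=-\ell_m^2$. Since $\la x_j,\ell_m\ra>0$ and the motion is clockwise, $x_{j+1}-x_j=-i\ell_m$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:five}.}
As long as a regular orbit stays distant, Lemma \ref{lm:step} shows that it follows a broken line with the successive directions $-i\ell_k$. The step changes from $-i\ell_k$ to $-i\ell_{k+1}$ at a corner $y_k=x_{j_k}$ such that
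\[
j_k\equiv e_k+1\pmod2,\qquad x_{j_k-1}\in\Sigma_k,\qquad x_{j_k+1}\in\Sigma_{k+1},
\]
and the last two points are off the common ray. Put
\[
g_k(x)=\la x,\ell_{k+1}-\ell_k\ra,\qquad A_k=g_k(-i\ell_k)=g_k(-i\ell_{k+1})>0 .
\]
The function $g_k$ vanishes on the common ray, it is negative on the rest of $\Sigma_k$, and it is positive on the rest of $\Sigma_{k+1}$. Since $g_k(x_{j_k\pm1})=g_k(y_k)\pm A_k$, we obtain, using (\ref{eq:par}),
\begin{equation}\label{eq:pin}
y_k=y_{k-1}-in_k\ell_k,\qquad n_k\equiv N_k\pmod2,\qquad |g_k(y_k)|<A_k .
\end{equation}
These conditions determine $y_k$ from $y_{k-1}$, because adding $2$ to $n_k$ adds $2A_k$ to $g_k(y_k)$.

Let $h_k=\la y_{k-1},\ell_k\ra=\la y_k,\ell_k\ra$. The points of the orbit between $y_{k-1}$ and $y_k$ are at most one step away from $\Sigma_k$, so their norms differ from $h_k$ by a bounded amount. Also $h_{k+1}-h_k=g_k(y_k)$ is bounded.

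Suppose that, for some odd integer $\nu$, the number $\nu H$ lies in the closed interval with the ends $h_k$ and $h_{k+1}$. Write
\[
\zeta=y_k-\nu P_k=-i(u\ell_k+v\ell_{k+1})
\]
with real $u,v$. Taking the scalar products with $\ell_{k+1}$ and $\ell_k$ and using (\ref{eq:P}), we find
\[
uA_k=h_{k+1}-\nu H,\qquad vA_k=\nu H-h_k .
\]
So $uv\ge0$ and $|u+v|<1$. Therefore $\zeta$ is an interior point of $Z=-Z=iZ$.

For every $m$, the line $g_m=A_m$ contains the side of $Z$ that joins $-i\ell_m$ and $-i\ell_{m+1}$. Hence $|g_m(\zeta)|<A_m$. Since $g_m(P_m)=0$ and $\nu$ is odd, it follows from (\ref{eq:P}) that the points $\nu P_m+\zeta$ satisfy (\ref{eq:pin}) for all $m$. By uniqueness, $y_m=\nu P_m+\zeta$ for $m\ge k$, as long as the orbit stays distant.

Thus the sequence $h_k$ either stays between two consecutive odd multiples of $H$, or it reaches or crosses one of them and then stays within a bounded distance of it. In both cases $\|x_j\|$ differs from $\|x_0\|$ by at most a universal constant. If $|x_0|$ is large enough, it follows by induction that the orbit stays distant forever and is bounded.

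By Lemma \ref{lm:step}, $x_j\in x_0+\Z[i]$. Hence the pair $(x_j,\ j\bmod 2)$ takes some value twice. This pair determines $\alpha_j \bmod 2\pi$ and $R_j$, and $T$ is injective, so the orbit is periodic. It is a chain orbit, and Proposition \ref{prop:rot}, whose proof is local, shows that all nearby points are periodic.
\qed

\medskip

The body $K$ is not bounded by an oval, but smoothing destroys only a small part of the periodic points in a given disc.

\begin{theorem}\label{thm:most}
For every $\eps>0$, there exist an oval and a disc containing it such that an open set of periodic points occupies at least $1-\eps$ of the area of the disc.
\end{theorem}

\begin{proof}
Take a large open disc $D\supset K$. By Theorem \ref{thm:five}, the points of $D$ with regular chain orbits contain a compact set of area greater than $(1-\eps)\operatorname{area}(D)$. By Proposition \ref{prop:rot}, each of its points has a neighborhood in $D$ that consists of periodic points whose normals $\alpha_j$ are bounded away from the exceptional directions. Let $U$ be the union of a finite subcover. There is a small $\eta>0$ such that the orbits of all points of $U$ avoid the $\eta$-neighborhoods of the exceptional directions.

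Using Lemma \ref{lm:glue}, replace the five pieces of $\partial K$ whose normals lie in these neighborhoods by smooth arcs of positive curvature. We obtain an oval in $D$. The tangent lines and the points of contact used by the orbits of the points of $U$ have not changed, so these points remain periodic.
\end{proof}

\section{Cases in which the conjecture holds}\label{sect:true}

We return to an arbitrary oval and prove the following extension of Theorem 1 of \cite{BT}.

\begin{theorem}\label{thm:star}
For every oval and every $m\ge1$, the periodic points of type $(2m+1,m)$ form a null set. So do the points of period $4$.
\end{theorem}

The case $m=1$ covers all points of period $3$, and there are no points of period $2$. Together with Theorem \ref{thm:even}, this gives

\begin{corollary}
For even $n$, the $n$-periodic version of the Ivrii conjecture for outer length billiards holds if and only if $n\le4$.
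\end{corollary}

The proof of Theorem \ref{thm:star} requires a bound on the ratios $R_{j+1}/R_j$. Consider an orbit of type $(n,m)$ with $n=2m+1$, and put
\[
\eps_j=\frac{\pi-\omega_j}2,\qquad \phi_j=j\pi-\alpha_j+\mathrm{const},\qquad \theta_j=\phi_j+\eps_j .
\]
Then $\phi_{j+1}=\phi_j+2\eps_j$, $\phi_{j+n}=\phi_j+\pi$, and $t_j=\cot\eps_j$.

\begin{lemma}\label{lm:ratio}
The constant can be chosen so that, whenever $0<\phi_j<\phi_{j+1}<\pi$, one has
\begin{equation}\label{eq:ratio}
\frac{(R_j+R_{j+1})^2}{R_jR_{j+1}}\le\frac{(\sin\phi_j+\sin\phi_{j+1})^2}{\sin\phi_j\sin\phi_{j+1}} .
\end{equation}
\end{lemma}

\begin{proof}
We show that the numbers $W_j=1/R_j$ are the support numbers of a convex polygon. Define $V_j\in\C$ by $\la V_j,e^{i\phi_j}\ra=W_j$ and $\la V_j,e^{i\phi_{j+1}}\ra=W_{j+1}$, that is,
\begin{equation}\label{eq:V}
V_j=e^{i\theta_j}\left(\frac{W_j+W_{j+1}}{2\cos\eps_j}+i\,\frac{W_{j+1}-W_j}{2\sin\eps_j}\right).
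\end{equation}

Let $\beta_j^\pm$ be the angle at $\g(\alpha_j)$ of the triangle with the vertices $\g(\alpha_j)$, $\g(\alpha_{j\pm1})$, and $L(\alpha_j)\cap L(\alpha_{j\pm1})$. By (\ref{eq:R}), the ratio of the two tangent sides of this triangle is $R_j/R_{j\pm1}$. Hence
\[
\la V_j,ie^{i\phi_j}\ra=\frac{W_{j+1}+W_j\cos\omega_j}{\sin\omega_j}=W_j\cot\beta_j^+,
\]
and likewise $\la V_{j-1},ie^{i\phi_j}\ra=-W_j\cot\beta_j^-$. Therefore
\[
V_j-V_{j-1}=W_j(\cot\beta_j^-+\cot\beta_j^+)\,ie^{i\phi_j}.
\]
Since $\alpha_{j+1}-\alpha_{j-1}<2\pi$, the points $\g(\alpha_{j-1}),\g(\alpha_j),\g(\alpha_{j+1})$ form a positively oriented triangle. Its angle at $\g(\alpha_j)$ is $\pi-\beta_j^--\beta_j^+$, so $\cot\beta_j^-+\cot\beta_j^+>0$. Also $V_{j+n}=-V_j$. Thus $V_1,\dots,V_{2n}$ are the vertices of a convex polygon, and $V_j$ maximizes $\la\,\cdot\,,e^{i\theta_j}\ra$ on it.

Changing the constant rotates this polygon. Choose it so that a vertex $V_*$ farthest from the origin lies on the positive imaginary axis. Let $\sigma_j=\arg(V_je^{-i\theta_j})\in(-\pi/2,\pi/2)$. Then
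\[
|V_*|\sin\theta_j=\la V_*,e^{i\theta_j}\ra\le\la V_j,e^{i\theta_j}\ra\le|V_*|\cos\sigma_j .
\]
For $0<\theta_j<\pi$ it follows that $|\tan\sigma_j|\le|\cot\theta_j|$. By (\ref{eq:V}), for $j$ as in the statement, this means that
\[
\frac{|R_{j+1}-R_j|}{R_j+R_{j+1}}\le|\cot\theta_j|\tan\eps_j=\frac{|\sin\phi_{j+1}-\sin\phi_j|}{\sin\phi_j+\sin\phi_{j+1}},
\]
which is equivalent to (\ref{eq:ratio}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:star}.}
Near a fixed point of $T^n$ at which $DT^n\ne\mathrm{Id}$, all fixed points lie on a smooth curve, by the implicit function theorem. So it suffices to show that, along each orbit in question, (\ref{eq:jac}) has a solution that is not $n$-periodic.

For $n=4$ this is the argument of \cite{BT}: the solution with $z_0=0$ and $z_1=1$ has $z_2>0$, $z_{-1}<0$, and $z_{-2}<0$.

Let $n=2m+1$. Choose the $\phi_j$ as in Lemma \ref{lm:ratio}, and shift the indices so that $\theta_{-1}\le0\le\theta_0$. Then
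\begin{equation}\label{eq:ends}
\eps_0\le\phi_1<\dots<\phi_{n-1}\le\pi-\eps_{n-1}.
\end{equation}
We claim that a solution with $z_0=z_n=0$ vanishes identically; this will complete the proof. Put $u_j=\sqrt{R_j}\,z_j$. Multiplying (\ref{eq:jac}) by $z_j$ and summing, we get
\begin{equation}\label{eq:sum}
\sum_{j=1}^{n-1}(t_{j-1}+t_j)\rho(\alpha_j)z_j^2+\sum_{j=0}^{n-1}Q_j=0,
\end{equation}
where
\[
Q_j=(u_j^2+u_{j+1}^2)\cot\eps_j-\frac{2(R_j+R_{j+1})}{\sqrt{R_jR_{j+1}}\,\sin2\eps_j}\,u_ju_{j+1}.
\]

For $1\le j\le n-2$, the numbers
\[
\cot\eps_j+\cot\phi_j=\frac{\sin\theta_j}{\sin\eps_j\sin\phi_j},\qquad
\cot\eps_j-\cot\phi_{j+1}=\frac{\sin\theta_j}{\sin\eps_j\sin\phi_{j+1}}
\]
are positive, and their product is the right hand side of (\ref{eq:ratio}) divided by $\sin^22\eps_j$. Hence (\ref{eq:ratio}) implies that
\[
Q_j\ge u_{j+1}^2\cot\phi_{j+1}-u_j^2\cot\phi_j .
\]
By (\ref{eq:ends}), one also has $Q_0\ge u_1^2\cot\phi_1$ and $Q_{n-1}\ge-u_{n-1}^2\cot\phi_{n-1}$. These inequalities add up to $\sum Q_j\ge0$. Since $\rho>0$, equation (\ref{eq:sum}) forces $z_1=\dots=z_{n-1}=0$.
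\qed

\medskip

Finally, the absence of odd periods in Theorem \ref{thm:even} cannot be remedied by a different choice of circles. The proof below follows the idea of Glutsyuk \cite{Gl} of continuing an algebraic family of orbits to a degenerate limit.

\begin{proposition}\label{prop:odd}
Let $n$ be odd. The points of period $n$ whose points of contact are all interior to circular arcs of the table form a null set.
\end{proposition}

\begin{proof}
There are countably many sequences of maximal circular arcs. On the open set of points with a given sequence, $T^n$ is analytic. So, if the statement fails, there is an open set of $n$-periodic orbits that touch fixed circles with centers $c_j$ and radii $r_j$. Put $w_j=e^{i\alpha_j}$, $J_j=R_j+r_j$, and
\[
q_j(w)=r_j+r_{j+1}+\tfrac12\big(\overline{(c_{j+1}-c_j)}\,w+(c_{j+1}-c_j)\,w^{-1}\big).
\]
Formulas (\ref{eq:R}) take the form
\begin{equation}\label{eq:alg}
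J_j(w_j+w_{j+1})^2=2w_jw_{j+1}q_j(w_{j+1}),\qquad J_{j+1}\,q_j(w_{j+1})=J_j\,q_j(-w_j).
\end{equation}

Fix $w_0$ so that $q_j(\pm w_0)\ne0$ for all $j$. Then the $w_j$ and $J_j$ are algebraic functions of $J_0$, and $w_n\equiv w_0$. Continue them analytically along a path on which $J_0\to\infty$.

Assume that $J_j\to\infty$ and $w_j\to(-1)^jw_0$. The first equation in (\ref{eq:alg}), divided by $J_j$, is a quadratic equation for $w_{j+1}$, and it tends to $(w_{j+1}+(-1)^jw_0)^2=0$. Hence $w_{j+1}\to(-1)^{j+1}w_0$, and the second equation gives $J_{j+1}/J_j\to1$. By induction, $w_n\to-w_0$, a contradiction.
\end{proof}

\begin{remark}{\rm
1. The proof of Theorem \ref{thm:star} is local, and Lemma \ref{lm:glue} also holds with step functions. So for $C^1$ tables made of finitely many circular arcs the answer is complete: the points of period $n$ can have positive measure if and only if $n$ is even and $n\ge6$.

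2. The counterexamples cannot be real analytic. For an analytic oval, $\alpha_n-\alpha_0$ is an analytic function on the exterior of the table, and it tends to $n\pi$ at infinity. Hence it equals $2\pi m<n\pi$ only on a null set.

3. We do not know whether some oval has an open set of points of odd period. By Theorem \ref{thm:star}, the first undecided type is $(5,1)$.
}\end{remark}

\end{document}
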